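# An elementary proof of Beauville's theorem on tautological cycles

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $J$ be the Jacobian of a smooth projective complex curve $C$ of genus $g\ge 2$, and let $A(J)$ be its $\mathbf Q$-algebra of cycles modulo algebraic equivalence. Once $C$ is embedded in $J$, the $r$-fold sums $W_r=C+\dots+C$ define classes $w^p=[W_{g-p}]\in A^p(J)$. In cohomology, Poincaré's formula expresses them through the theta divisor alone. Ceresa [C] showed that this fails in $A(J)$ for a very general curve of genus $\ge3$, so one may ask how many other classes can be built from the curve.

Beauville [B3] defined the *tautological ring* $R$ as the smallest vector subspace of $A(J)$ containing $C$ and closed under the intersection product, the Pontryagin product, and the operators $k^*$, $k_*$ induced by multiplication by $k\in\mathbf Z$. (In genus 1 one would just get $R=\mathbf Q$.) He proved:

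**Theorem.** a) *The $\mathbf Q$-algebra $R$ is generated, for the intersection product, by $w^1,\dots,w^{g-1}$.*

b) *If there is a morphism $C\to\mathbf P^1$ of degree $d$, the classes $w^1,\dots,w^{d-1}$ suffice.*

His proof of a) uses the inversion formula for the Fourier transform [B1], the bigrading of $A(J)$ [B2], the Grothendieck–Riemann–Roch theorem, and Mattuck's computation of the Chern classes of the Picard bundle [M]. Polishchuk extended a) to rational equivalence [P2], and later gave a short general criterion for stability under the Fourier transform ([P3], Lemma 2.2). Both arguments rely on the action of $\mathfrak{sl}_2$ on the Chow ring. Part b) was deduced in [B3] from a theorem of Colombo and van Geemen [CG], which van der Geer and Kouvidakis reproved with Grothendieck–Riemann–Roch [GK].

The proof given here needs none of these results. It uses only basic intersection theory and the classical properties of the theta divisor. The idea is to compare a finite-dimensional algebra $S$ for the intersection product with an algebra $T$ for the Pontryagin product. A binomial expansion shows that $T\subset S$, and for formal reasons there is a linear map from $T$ *onto* $S$. Hence $T=S$.

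We fix the notation in §1. The binomial expansion is carried out in §2, where it also serves to compute the classes $w^p$. Part a) follows in §3. In §4 we obtain b) from the vanishing of one Chern class.

The spaces $S$ and $T$, and the Fourier transform relating them, are taken from [B3]. The stability of $S$ under Pontryagin product with $k_*C$ is a weak form of Polishchuk's description of such products by differential operators ([P1]; [P2], Thm. 0.2). The vector bundle $V$ of §4 comes from [GK]. What seems to be new is the dimension count of §3, together with the direct proofs of Propositions 2.3 and 4.1.

## 1. The Poincaré class

**(1.1)** For a smooth projective variety $X$, we write $A(X)$ for the ring of cycles with rational coefficients modulo algebraic equivalence, graded by codimension. Its top piece is spanned by the class of a point. We use the projection formula and *base change*: direct image under a projection $Y\times X\to X$ commutes with pull back by any morphism $X'\to X$ (see [F]). A class on a factor of a product and its pull back to the product are usually denoted by the same letter. All the series below are finite sums, for reasons of codimension.

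The Pontryagin product $y*z$ of two classes on $J$ is the direct image of $y\times z$ under addition. It is commutative and associative, has unit $[0]$, and satisfies $k_*(y*z)=k_*y*k_*z$.

**(1.2)** Fix a point $o\in C$, and view $C$ inside $J$ through $x\mapsto\mathcal O_C(x-o)$. By the theorems of Abel, Jacobi and Riemann ([ACGH], Ch. I), the sum map $C^r\to W_r$ has degree $r!$ for $r\le g$, we have $W_g=J$, and $\Theta=W_{g-1}$ is a theta divisor, of degree $g$ on $C$. Thus
$$C^{*r}=r!\,w^{g-r}\quad(0\le r\le g),\qquad w^0=1,\qquad w^g=[0]=\tfrac1g\,w^1w^{g-1}.$$
We put $\theta=w^1$, and $w^p=0$ for $p>g$.

**(1.3)** For two morphisms $a,b:X\to J$, set
$$\langle a,b\rangle=(a+b)^*\theta-a^*\theta-b^*\theta\ \in A^1(X).$$
This symbol commutes with pull back, and it is $\mathbf Z$-bilinear by the theorem of the cube ([Mu], §6).

On $C\times C$, let $x',x$ be the two projections, $\eta',\eta$ the classes of the divisors $x'=o$ and $x=o$, and $\Delta$ the diagonal. We have the classical formula
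$$\langle x',x\rangle=\eta'+\eta-\Delta .$$
Indeed, by Riemann's theorem, translating $\Theta$ by $-\alpha$ twists $\mathcal O(\Theta)_{|C}$ by $\alpha^{-1}$. So the line bundles defining the two sides both restrict to $\mathcal O_C(o-x)$ on $C\times\{x\}$. Both are trivial on $\{o\}\times C$, and the see-saw principle applies.

**(1.4)** On $C\times J$, with coordinates $(x,\alpha)$, we consider the *Poincaré class* $\ell=\langle x,\alpha\rangle$, the class $\eta$ of $\{o\}\times J$, and the projection $q$ onto $J$. (Our sign for $\ell$ is opposite to that of [B3].) The class $\ell$ restricts to zero on $C\times\{0\}$ and on each $\{x\}\times J$, so
$$\eta^2=\eta\,\ell=0,\qquad q_*1=q_*\ell=0,\qquad q_*\eta=1 .$$

**(1.5)** For $k\in\mathbf Z$, define $f_k:C\times J\to J$ by $f_k(x,\alpha)=\alpha-kx$. Then
$$(k_*C)*y=q_*f_k^*\,y\qquad\text{for all }y\in A(J).$$
To see this, let $\sigma$ be the automorphism $(x,\alpha)\mapsto(x,\alpha+kx)$ of $C\times J$. The left side is $q_*\sigma_*q^*y$, and $\sigma_*q^*=(q\circ\sigma^{-1})^*=f_k^*$.

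**(1.6)** For $y\in A(J)$, let $\mathcal Fy$ be the direct image of $(y\times1)\,e^{\langle a,\alpha\rangle}$ under the projection $(a,\alpha)\mapsto\alpha$ of $J\times J$. This is the Fourier transform of [B1]. We need only its linearity and three formal identities:
$$\mathcal F[0]=1,\qquad \mathcal F(k_*C)=q_*e^{k\ell},\qquad \mathcal F(y*z)=\mathcal Fy\cdot\mathcal Fz .$$
All three follow from the bilinearity of $\langle\ ,\ \rangle$ and (1.1). In the last one, both sides are the direct image of $(y\times z\times 1)\,e^{\langle a,\alpha\rangle}e^{\langle b,\alpha\rangle}$ under the projection $(a,b,\alpha)\mapsto\alpha$ of $J^3$.

## 2. Translation along the curve

**(2.1)** For $n\ge1$ we put
$$t_n=\frac{q_*\ell^{\,n+1}}{n+1}\ \in A^n(J),$$
and we denote by $S$ the $\mathbf Q$-subalgebra generated by these classes for the intersection product. It is finite-dimensional, since $A^p(J)=0$ for $p>g$. It is stable under $k^*$, since base change and bilinearity give $k^*t_n=k^{n+1}t_n$.

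**Lemma 2.2.** *For every $k\in\mathbf Z$ we have, in $A(C\times J)$,*
$$f_k^*t_1=t_1+k\ell-k^2g\,\eta,\qquad f_k^*t_n=t_n+k\ell^n-kn\,\eta\,t_{n-1}\quad(n\ge2).$$

*Proof.* We work on $C\times C\times J$, with coordinates $(x',x,\alpha)$. Let $q'$ be the projection which forgets $x'$, and put $\ell'=\langle x',\alpha\rangle$ and $\delta=\Delta-\eta-\eta'$. By (1.3) we have $\langle x',\alpha-kx\rangle=\ell'+k\delta$, so base change gives
$$(n+1)\,f_k^*t_n=q'_*(\ell'+k\delta)^{n+1}.$$
The diagonal of $C\times C$ has self-intersection $2-2g$, whence $\delta^2=-2g\,\eta\eta'$. Since $\eta'\ell'=0$, we get $\delta^2\ell'=\delta^3=0$. The binomial expansion therefore reduces to $\ell'^{\,n+1}+(n+1)k\,\delta\ell'^{\,n}$, with the extra term $k^2\delta^2$ when $n=1$. The direct images of these classes are given by
$$q'_*\ell'^{\,n+1}=(n+1)\,t_n,\qquad q'_*(\delta\ell'^{\,n})=\ell^n-\eta\,q_*\ell^n,\qquad q'_*\delta^2=-2g\,\eta .$$
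Finally, $q_*\ell^n$ is $0$ for $n=1$ and $n\,t_{n-1}$ for $n\ge2$. ∎

The case $k=1$ yields the following formula, which is equivalent to Prop. 2.3 of [B3].

**Proposition 2.3.** *We have* $\ \displaystyle 1+w^1+\dots+w^g=\exp\Bigl(-\sum_{n\ge1}\frac{t_n}{n}\Bigr)$.

*Proof.* Call the right side $c$, let $c_p$ be its component in $A^p(J)$, and put $t=\sum_{n\ge1}t_n$. By the Lemma,
$$f_1^*\log c=\log c+\log(1-\ell)+\eta\,(g+t).$$
Exponentiating, and using $\eta^2=\eta\ell=0$, we find $f_1^*c=c\,\bigl(1-\ell+\eta\,(g+t)\bigr)$. By (1.4) and (1.5) this gives
$$C*c=(g+t)\,c .$$
Multiplication by $p$ on $A^p(J)$ defines a derivation of $A(J)$; applied to the exponential $c$, it gives $\sum p\,c_p=-tc$. Therefore $C*c_{p+1}=(g-p)\,c_p$, and by iteration
$$C^{*r}*c_g=r!\,c_{g-r}\qquad(0\le r\le g).$$
Now $c_g=\mu\,[0]$ for some $\mu\in\mathbf Q$, so $c_{g-r}=\mu\,w^{g-r}$ by (1.2). Since $c_0=w^0=1$, we have $\mu=1$. ∎

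**Corollary 2.4.** *For each $p\ge1$, the classes $w^1,\dots,w^p$ generate the same subalgebra as $t_1,\dots,t_p$. In particular $S$ contains $[0]$ and is generated by $w^1,\dots,w^{g-1}$.*

*Proof.* By the Proposition, $w^p+t_p/p$ is a polynomial in $t_1,\dots,t_{p-1}$, so the first assertion follows by induction. For the second, recall that $[0]=w^g=\frac1g\,w^1w^{g-1}$. ∎

## 3. Proof of part a)

Let $T$ be the subspace of $A(J)$ spanned by $[0]$ and the products $(k_{1*}C)*\dots*(k_{r*}C)$, with $r\ge1$ and $k_i\in\mathbf Z$. By (1.1) it is stable under the Pontryagin product and under the operators $k_*$.

**Proposition 3.1.** *We have $T=S$.*

*Proof.* We first show that $T\subset S$. Let $y\in S$. By Lemma 2.2 and (1.4), the class $f_k^*y$ is a linear combination of $\eta,1,\ell,\ell^2,\dots$ with coefficients in $S$. The direct images of $\eta,1,\ell,\ell^2,\dots$ under $q$ lie in $S$, hence so does $(k_*C)*y=q_*f_k^*y$. Since $[0]\in S$, the inclusion follows.

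Next we show that $\mathcal F(T)=S$. By (1.6), $\mathcal F(T)$ is the algebra generated, for the intersection product, by the classes
$$\mathcal F(k_*C)=q_*e^{k\ell}=\sum_{n=1}^g k^{n+1}\,\frac{t_n}{n!}\qquad(k\in\mathbf Z).$$
These classes have the same linear span as $t_1,\dots,t_g$, because the matrix $(k^{n+1})_{1\le k,n\le g}$ is invertible (Vandermonde). So they generate $S$.

Thus $T$ is a subspace of the finite-dimensional space $S$, and $\dim T\ge\dim\mathcal F(T)=\dim S$. ∎

**(3.2)** The space $S$ is stable under the intersection product and the $k^*$. Being equal to $T$, it also contains $C$ and is stable under the Pontryagin product and the $k_*$. Hence $R\subset S$. Conversely, $R$ contains $w^{g-r}=C^{*r}/r!$ for $1\le r\le g$, and therefore contains $S$ by Corollary 2.4. So $R=S$ is the algebra generated by $w^1,\dots,w^{g-1}$, which proves a). ∎

*Remark 3.3.* We have also shown that $\mathcal F$ restricts to an automorphism of the vector space $R$. The stability of $R$ under $\mathcal F$, which is the main step in [B3], is here a by-product.

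## 4. Coverings of the projective line

**Proposition 4.1.** *If there is a morphism $C\to\mathbf P^1$ of degree $d$, then $\ell^{\,d+1}=0$ in $A(C\times J)$.*

*Proof.* Let $\pi:C\times J\to\mathbf P^1\times J$ be the induced morphism, which is finite and flat. Let $\mathcal L$ be a line bundle of class $\ell$. Then $V=\pi_*\mathcal L$ is a vector bundle of rank $d$.

Choose a point $s\in\mathbf P^1$ with $d$ distinct preimages $x_1,\dots,x_d$, and let $h$ be the class of $\{s\}\times J$. The restriction of $V$ to $\{s\}\times J$ is the direct sum of the line bundles $\mathcal L_{|\{x_i\}\times J}$, so its total Chern class is $1$ by (1.4). Since $A(\mathbf P^1\times J)=A(J)\oplus h\,A(J)$, we can write $c(V)=1+h\,b$ with $b\in A(J)$.

As $\pi$ is finite, the evaluation map $\pi^*V\to\mathcal L$ is surjective. Its kernel $K$ is a vector bundle of rank $d-1$. Using $\pi^*h=d\,\eta$ and $\eta\ell=0$, we get
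$$c(K)=\frac{1+d\,\eta\,b}{1+\ell}=d\,\eta\,b+\sum_{i\ge0}(-\ell)^i .$$
The vanishing of $c_d(K)$ shows that $\ell^d\in\eta\,A(J)$. Multiplying by $\ell$ gives $\ell^{\,d+1}=0$. ∎

**(4.2)** Under this hypothesis $t_n=0$ for $n\ge d$. Thus $R=S$ is generated by $t_1,\dots,t_{d-1}$, or equivalently by $w^1,\dots,w^{d-1}$ (Corollary 2.4). This proves b). ∎

*Remark 4.3.* The theorem of Colombo and van Geemen follows as well. By (4.2), $\mathcal F(k_*C)$ is a polynomial of degree $\le d$ in $k$, with coefficients in $R$. By Remark 3.3 the same holds for $k_*C$. In the notation $k_*C=\sum_s k^{s+2}C_{(s)}$ of [B3], this says that $C_{(s)}=0$ for $s\ge d-1$.

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris: *Geometry of algebraic curves* I. Grundlehren der math. Wiss. **267**, Springer (1985).

[B1] A. Beauville: *Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une variété abélienne*. Lecture Notes in Math. **1016**, 238–260, Springer (1983).

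[B2] A. Beauville: *Sur l'anneau de Chow d'une variété abélienne*. Math. Ann. **273** (1986), 647–651.

[B3] A. Beauville: *Algebraic cycles on Jacobian varieties*. Compositio Math. **140** (2004), 683–688; arXiv:math/0204188.

[C] G. Ceresa: *$C$ is not algebraically equivalent to $C^-$ in its Jacobian*. Ann. of Math. **117** (1983), 285–291.

[CG] E. Colombo, B. van Geemen: *Note on curves in a Jacobian*. Compositio Math. **88** (1993), 333–353.

[F] W. Fulton: *Intersection theory*. Springer (1984).

[GK] G. van der Geer, A. Kouvidakis: *Cycle relations on Jacobian varieties* (with an appendix by D. Zagier). Compositio Math. **143** (2007), 900–908; arXiv:math/0608606.

[M] A. Mattuck: *Symmetric products and Jacobians*. Amer. J. Math. **83** (1961), 189–206.

[Mu] D. Mumford: *Abelian varieties*. Oxford University Press (1970).

[P1] A. Polishchuk: *Universal algebraic equivalences between tautological cycles on Jacobians of curves*. Math. Z. **251** (2005), 875–897.

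[P2] A. Polishchuk: *Lie symmetries of the Chow group of a Jacobian and the tautological subring*. J. Algebraic Geom. **16** (2007), 459–476.

[P3] A. Polishchuk: *Fourier-stable subrings in the Chow rings of abelian varieties*. arXiv:0705.0772.
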